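\documentclass[a4paper,british]{amsart}
\usepackage{babel}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\coho}[2][*]{\HH^{#1}(#2)}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title{Essential classes and depth for $p$-groups of small class}
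\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the depth of the mod-$p$ cohomology ring for large families of
$p$-groups, with no restriction on the order or the rank. For $p \geq 5$,
Duflot's lower bound is attained by every group of exponent~$p$ and class two,
and we find all the associated primes of these groups. A group of
exponent~$p \geq 5$ and of any class has Cohen--Macaulay cohomology only if it
is abelian. The proofs rest on a descent theorem: if $\Gamma$ is $p$-adic
analytic of dimension~$d$, and $\Gamma/\Gamma^p$ has order~$p^d$ and class less
than~$p/2$, then the orientation class of~$\Gamma$ is inflated from an
essential class of $\Gamma/\Gamma^p$.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Throughout, $p$ is an odd prime, $k = \F_p$, and cohomology has coefficients
in~$k$. Given a finite $p$-group~$G$, let $r$ be its $p$-rank and $z$ the
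$p$-rank of its centre. The depth of $\coho{G}$ is at most~$r$, and by Duflot's
theorem~\cite{Duflot} it is at least~$z$. Green~\cite{Green} proved that the
depth equals~$z$ if and only if $\coho{G}$ is not detected on the centralisers
of the non-central elementary abelian subgroups, and that Carlson's depth
conjecture~\cite{Carlson} holds in this case. The general conjecture has since
been disproved, using a group of order~$128$ \cite{DDSWY}.

Green's criterion is a condition on the cohomology ring, and it leaves us with
the problem of deciding which groups satisfy it. It is satisfied if there is a
nonzero \emph{essential} class, that is, a class which vanishes on every proper
subgroup. Adem and Karagueuzian~\cite{AK} found such a class whenever all
elements of order~$p$ are central, and Minh~\cite{Minh} found one for every
extraspecial $p$-group except $3^{1+2}_+$. Garaialde Oca\~na,
Gonz\'alez-S\'anchez and Guerrero S\'anchez~\cite{GGG} showed that the depth
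is~$z$ for a family of groups of maximal class.

Our main result gives a sufficient condition in which the size of~$p$ is
compared with a nilpotency class, and not with the order or the rank. We write
$\Gamma^p$ for the closed subgroup of~$\Gamma$ generated by the $p$th powers.

\begin{theorem}
\label{theorem:introMain}
Let $\Gamma$ be a $p$-adic analytic pro-$p$ group of dimension $d \geq 1$.
Suppose that $\Gamma/\Gamma^p$ has order~$p^d$ and nilpotency class less
than~$p/2$. Let $G = \Gamma/N$, where $N$ is any open normal subgroup contained
in~$\Gamma^p$. Then $\coho[d]{G}$ contains a nonzero class which is divisible
by every nonzero element of $\coho[1]{G}$. This class is essential, and
$\coho{G}$ has depth~$z$.
\end{theorem}

\noindent
A more precise version is proved as Theorem~\ref{theorem:main}. For groups of
class two it leads to a complete list of the associated primes. If $E \leq G$
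is elementary abelian, let $\frakp_E$ be the prime ideal of classes whose
restriction to~$E$ is nilpotent.

\begin{theorem}
\label{theorem:introClassTwo}
Let $p \geq 5$, and let $G$ be a $p$-group of class at most two such that
$G' \cap G^p = 1$. Then $\coho{G}$ has depth~$z$, and its associated primes are
exactly the $\frakp_E$ for which $E = \Omega_1 Z(C_G(E))$.
\end{theorem}

\noindent
This is contained in Theorem~\ref{theorem:classTwo}. It applies to all groups
of exponent~$p$ and class two. There are $p^{(2/27 + o(1))n^3}$ such groups of
order~$p^n$, and the same estimate holds for the number of all groups of that
order \cite{Higman,Sims}. Our third result, proved as
Theorem~\ref{theorem:CM}, concerns the other extreme for the depth. It makes no
assumption on the class.

\begin{theorem}
\label{theorem:introCM}
Let $p \geq 5$, and let $G$ be a $p$-group such that $G' \cap G^p = 1$. Then
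$\coho{G}$ is Cohen--Macaulay if and only if every element of order~$p$ is
central. In particular, a group of exponent~$p$ has Cohen--Macaulay cohomology
only if it is elementary abelian.
\end{theorem}

\noindent
The last two theorems fail for $p = 3$, since the cohomology of $3^{1+2}_+$ is
Cohen--Macaulay~\cite{MT}. Theorem~\ref{theorem:introCM} falls short of
classifying all $p$-groups with Cohen--Macaulay cohomology for $p \geq 5$: we
have not been able to remove the hypothesis $G' \cap G^p = 1$. In
\S\ref{section:examples} we recover Minh's theorem for exponent~$p$, and we
compute the depth for the Sylow $p$-subgroups of the Chevalley groups over
$\F_{p^f}$, for all~$f$, when $p$ is at least twice the Coxeter number.
\medskip

\noindent
The idea of obtaining an essential class from an orientation class comes
from~\cite{AK}. Here we use the orientation class of~$\Gamma$. Poincar\'e
duality makes it divisible by every nonzero class of degree one, and we shall
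show that all these factorisations descend to $\Gamma/\Gamma^p$ and yield the
same class there. To do so we filter the cochains by weight, as in the May
spectral sequence~\cite{May}. Weight estimates of this general kind are
familiar from the cohomology of Frobenius kernels~\cite{FP}. Our estimates are
independent of~$d$ because we measure the weights downwards from the top class.

\section{Essential classes and associated primes}
\label{section:associated}
\noindent
In this section $G$ is a finite $p$-group, and $A$, $B$, $E$ denote elementary
abelian subgroups. We shall use the following known results.
\begin{description}
\item[(K1)]
The ring $\coho{G}/\frakp_E$ has dimension equal to the rank of~$E$. One has
$\frakp_A \subseteq \frakp_E$ if and only if $E$ is conjugate to a subgroup
of~$A$. The minimal primes are the $\frakp_A$ with $A$ maximal. A prime
contains both $\frakp_A$ and $\frakp_B$ if and only if it contains
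$\frakp_{A \cap B^g}$ for some $g \in G$ (Quillen~\cite{Quillen:spectrum}).
\item[(K2)]
Each associated prime of $\coho{G}$ has the form $\frakp_E$
(see \cite[\S7]{Benson:survey}).
\item[(K3)]
Let $\mathcal{H}$ be a set of subgroups of~$G$. The radical of the ideal
$\sum_{H \in \mathcal{H}} \Tr^G_H \coho{H}$ is the intersection of those
$\frakp_A$ for which $C_G(A)$ is not conjugate to a subgroup of any member
of~$\mathcal{H}$ (Benson~\cite{Benson:transfer}).
\item[(K4)]
If $\coho{G}$ has depth at least~$s$, then it is detected on the centralisers
of the elementary abelian subgroups of rank~$s$ (Carlson~\cite{Carlson}).
\end{description}
The next lemma is the first step of Broto and Henn's proof~\cite{BH} of
Duflot's theorem.

\begin{lemma}
\label{lemma:regular}
If $E$ is central in~$G$, then every homogeneous class $h \notin \frakp_E$ is a
non-zero-divisor in $\coho{G}$.
\end{lemma}

\begin{proof}
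Multiplication $G \times E \rightarrow G$ induces an injective ring
homomorphism $\coho{G} \rightarrow \coho{G} \otimes \coho{E}$. Filter the
target by the degree of the first factor. The image of~$h$ has leading term
$1 \otimes \Res_E(h)$, and a non-nilpotent homogeneous element of $\coho{E}$ is
a non-zero-divisor.
\end{proof}

\noindent
The following proposition is a form of Okuyama's criterion for associated
primes (see \cite[\S3]{DDSWY} and~\cite{Schafer}). We include a proof of the
statements we need.

\begin{proposition}
\label{prop:associated}
Set $K = C_G(E)$.
\begin{enumerate}
\item
If $\frakp_E$ is an associated prime of $\coho{G}$, then $E = \Omega_1 Z(K)$.
\item
If $E = \Omega_1 Z(K)$ and $\coho{K}$ has a nonzero essential class, then
$\frakp_E$ is an associated prime of $\coho{G}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $y$ have annihilator~$\frakp_E$. If $E$ is conjugate to a subgroup
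of~$A$, then $C_G(A)$ is conjugate to a subgroup of~$K$. So by (K1) and (K3)
there is a class $\Tr^G_K(\gamma)$ outside~$\frakp_E$. Hence
$\Tr^G_K(\gamma \Res_K y) = \Tr^G_K(\gamma) y$ is nonzero, and so is
$\Res_K y$.

Set $A = \Omega_1 Z(K)$, which contains~$E$. If $A \neq E$, then by (K1) there
is a homogeneous $h \in \frakp_E \setminus \frakp_A$. The class $\Res_K h$
annihilates $\Res_K y$, contradicting Lemma~\ref{lemma:regular} for the
group~$K$.

(2) We have $N_G(K) = N_G(E)$, and the $p$-group $R = N_G(E)/K$ acts faithfully
on~$E$. It also acts on the essential classes of~$K$, and so it fixes a nonzero
homogeneous essential class~$\xi$.

Let $S \subseteq \coho{E}$ be the polynomial algebra generated by the
Bocksteins of the classes of degree one. As $R$ acts faithfully on~$S$, there
is a homogeneous $s \in S$ with $\sum_{g \in R} gs \neq 0$. Let $f \in \coho{K}$
be the Evens norm of~$s$, and set $f' = \sum_{g \in R} gf$. Since $E$ is
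central in~$K$, we have $\Res_E f = s^{|K:E|}$. So
$\Res_E f' = (\sum_g gs)^{|K:E|}$, and $f'$ is a non-zero-divisor by
Lemma~\ref{lemma:regular}.

Now set $y = \Tr^G_K(\xi f)$. As $\xi$ is essential, only the double cosets
inside $N_G(K)$ contribute to the Mackey formula, and $\Res_K y = \xi f'$. If
$h \notin \frakp_E$ is homogeneous, then $\Res_K(hy) = \Res_K(h)\,\xi f'$ is
nonzero by Lemma~\ref{lemma:regular}. If $h \in \frakp_E$, apply (K3) to the
proper subgroups of~$K$. It shows that some power $\Res_K(h)^m$ is a sum of
transfers from proper subgroups. Such a sum annihilates~$\xi$ by Frobenius
reciprocity, and so $h^m y = 0$. Therefore $\Ann(y)$ has radical~$\frakp_E$,
which makes $\frakp_E$ an associated prime.
\end{proof}

\begin{corollary}
\label{coroll:depth}
If $\coho{G}$ has a nonzero essential class, then it has depth~$z$.
\end{corollary}

\begin{proof}
Taking $E = \Omega_1 Z(G)$ gives an associated prime of dimension~$z$. So the
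depth is at most~$z$, and Duflot's theorem gives equality.
\end{proof}

\section{Lifts}
\label{section:lifts}
\noindent
From here until the end of \S\ref{section:existence}, $P$ is a group of
exponent~$p$, order $p^d > 1$ and nilpotency class $c < p$. We write
$\gamma_w$ for the terms of the lower central series.

\begin{definition}
\label{definition:lift}
A \emph{lift} of~$P$ is a $p$-adic analytic pro-$p$ group~$\Gamma$ of
dimension~$d$, together with an isomorphism $\Gamma/\Gamma^p \cong P$. In the
boundary case $c = p-1$ we also require that $\gamma_p(\Gamma) = 1$.
\end{definition}

\noindent
Let $\frakg = \bigoplus_{w=1}^c \frakg_w$ be the graded Lie algebra with
$\frakg_w = \gamma_w(P)/\gamma_{w+1}(P)$. We shall call $w$ the \emph{weight},
to distinguish it from the cohomological degree. Choose a homogeneous basis
$x_1, \ldots, x_d$ of~$\frakg$, and let $W$ be the sum of the weights of
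the~$x_l$.

Let $U$ be the universal enveloping algebra of~$\frakg$. As $c < p$, the
elements $x_l^p$ are central in~$U$. They form a regular sequence by the
Poincar\'e--Birkhoff--Witt theorem, and each has weight at least~$p$. Set
\[
u = U/(x_1^p, \ldots, x_d^p) \, .
\]
Filter the algebras $kP$ and $k[[\Gamma]]$ by the powers of their augmentation
ideals. By the theorem of Jennings and Quillen~\cite{Quillen:graded} we have
$\gr kP = u$.

\begin{lemma}
\label{lemma:graded}
Let $\Gamma$ be a lift of~$P$. Then $\gr k[[\Gamma]] \cong U$, and the map to
$\gr kP$ is the quotient map $U \rightarrow u$. Moreover $\Gamma$ is
torsion-free.
\end{lemma}

\begin{proof}
Write $I$ for the augmentation ideal of $\Lambda = k[[\Gamma]]$. The kernel of
$\Lambda \rightarrow kP$ is the closed ideal generated by the elements
$g^p - 1 = (g-1)^p$, and so it lies in~$I^p$. Hence
$\gr \Lambda \rightarrow u$ is bijective in weights less than~$p$.

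Let $\mathfrak{h}$ be the Lie subalgebra of $\gr \Lambda$ generated by $I/I^2$.
It maps onto~$\frakg$, bijectively in weights less than~$p$. We claim that
$\mathfrak{h}_p = 0$. If $c \leq p-2$, this holds because
$\mathfrak{h}_{p-1} = 0$. If $c = p-1$, it holds because $\mathfrak{h}_p$ is
spanned by the classes of elements $g - 1$ with $g \in \gamma_p(\Gamma) = 1$.
So $\mathfrak{h} \cong \frakg$, and we obtain a surjection
$U \rightarrow \gr \Lambda$ compatible with the maps to~$u$.

Suppose that its kernel contains a nonzero element of weight~$m$. Since $U$ is
a domain,
\[
\dim \Lambda/I^n \leq \dim U_{<n} - \dim U_{<n-m} = O(n^{d-1}) \, .
\]
Now $\Gamma$ has an open normal uniform subgroup~$\Delta$ of dimension~$d$, and
$\gr k[[\Delta]]$ is a polynomial algebra on $d$ generators of weight one
\cite[Chapters 7 and~8]{DDMS}. Let $J$ be the kernel of
$\Lambda \rightarrow k[\Gamma/\Delta]$. Then $I^e \subseteq J$ for some~$e$,
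whence
\[
\dim \Lambda/I^{en} \geq \dim \Lambda/J^n
= |\Gamma : \Delta| \binom{n+d-1}{d} \, .
\]
This is a contradiction, and so $\gr \Lambda \cong U$. It follows that
$\Lambda$ is a domain. Therefore $g^p - 1 = (g-1)^p$ is nonzero for every
$g \neq 1$.
\end{proof}

\noindent
By theorems of Lazard~\cite[V.2.5.8]{Lazard} and Serre~\cite{Serre}, a
torsion-free $p$-adic analytic pro-$p$ group of dimension~$d$ satisfies
Poincar\'e duality. So for a lift~$\Gamma$ we have $\coho[d]{\Gamma} \cong k$,
and the cup product
\begin{equation}
\label{eqn:duality}
\coho[1]{\Gamma} \times \coho[d-1]{\Gamma} \rightarrow \coho[d]{\Gamma}
\end{equation}
is a perfect pairing.

\section{Weights near the top class}
\label{section:weights}
\noindent
For a connected graded $k$-algebra~$B$, write $\coho[n,w]{B}$ for the dual of
the weight~$w$ part of $\operatorname{Tor}^B_n(k,k)$. Thus
$\Ext^n_B(k,k)$ is made up of the groups $\coho[n,w]{B}$ with $w \geq 0$, and
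$\coho{U}$ is the Lie algebra cohomology of~$\frakg$.

\begin{definition}
\label{definition:light}
Let $t_j$ be the greatest weight occurring in the homology group
$\HH_j(\frakg)$, with $t_j = -\infty$ if this group is zero. We shall call $P$
\emph{light} if
\[
t_{2i} < pi \qquad \text{for all $i \geq 1$.}
\]
\end{definition}

\begin{remark}
\label{remark:light}
The group $\HH_j(\frakg)$ is a subquotient of the $j$th exterior power
of~$\frakg$, and so $t_j \leq jc$. Hence $P$ is light whenever $c < p/2$.
\end{remark}

\begin{lemma}
\label{lemma:graded comparison}
Suppose that $P$ is light and $w \leq W$. Then the natural map
$\coho[n,w]{u} \rightarrow \coho[n,w]{U}$ is injective for $n = d$ and
surjective for $n = d-1$.
\end{lemma}

\begin{proof}
Set $B_l = U/(x_1^p, \ldots, x_l^p)$, so that $B_0 = U$ and $B_d = u$. For
$l \geq 1$, the element $x_l^p$ is a central non-zero-divisor in~$B_{l-1}$, of
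some weight $v \geq p$. The change of rings spectral sequence for
$B_{l-1} \rightarrow B_l$ therefore has two rows, and gives exact sequences
\begin{equation}
\label{eqn:Gysin}
\coho[n-2,w-v]{B_l} \rightarrow \coho[n,w]{B_l} \rightarrow
\coho[n,w]{B_{l-1}} \rightarrow \coho[n-1,w-v]{B_l} \, .
\end{equation}
We claim that for every~$l$
\begin{equation}
\label{eqn:vanishing}
\coho[d-2i,w]{B_l} = 0 \qquad
\text{whenever $i \geq 1$ and $w \leq W - pi$.}
\end{equation}
As $\frakg$ is nilpotent, it satisfies Poincar\'e duality with top class in
weight~$W$. So $\coho[d-j,w]{U}$ is isomorphic to the weight $W - w$ part of
$\HH_j(\frakg)$. For $l = 0$, the claim is therefore just the statement that
$P$ is light.

For $l \geq 1$ we use induction on~$l$ and descending induction on~$i$. The
claim is trivial if $2i > d$. Otherwise take $n = d - 2i$ in
Eqn.~\eqref{eqn:Gysin}. The first term is zero by the case $i+1$, because
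$w - v \leq W - p(i+1)$. The third term is zero by the case $l-1$. This proves
the claim.

Now let $w \leq W$. The case $i = 1$ of Eqn.~\eqref{eqn:vanishing} gives
$\coho[d-2,w-v]{B_l} = 0$. This group is the first term of
Eqn.~\eqref{eqn:Gysin} when $n = d$, and the last term when $n = d-1$. So
$\coho[n,w]{B_l} \rightarrow \coho[n,w]{B_{l-1}}$ is injective for $n = d$ and
surjective for $n = d-1$. The lemma follows by composing these maps.
\end{proof}

\section{Existence of essential classes}
\label{section:existence}
\noindent
Let $\Pi$ be either $P$ or a lift of~$P$, and let $I$ be the augmentation ideal
of $k[[\Pi]]$. Denote by $C^*(\Pi)$ the complex of normalised continuous
cochains. We regard $f \in C^n(\Pi)$ as the continuous multilinear form on
$I \times \cdots \times I$ which takes the value $f(g_1, \ldots, g_n)$ at
$(g_1 - 1, \ldots, g_n - 1)$. Then $C^*(\Pi)$ is dual to the reduced bar
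complex of $k[[\Pi]]$.

\begin{definition}
Let $F_w C^n(\Pi)$ consist of the cochains which vanish on
$I^{a_1} \times \cdots \times I^{a_n}$ whenever $a_1 + \cdots + a_n > w$. Set
$F_{-1} C^*(\Pi) = 0$.
\end{definition}

\noindent
The $F_w C^*(\Pi)$ form an increasing sequence of subcomplexes, with the
following properties.
\begin{description}
\item[(F1)]
Their union is $C^*(\Pi)$. For each cochain factors through a finite $p$-group,
whose augmentation ideal is nilpotent.
\item[(F2)]
The quotient $F_w/F_{w-1}$ is dual to the weight~$w$ part of the bar complex of
$\gr k[[\Pi]]$. So its cohomology is $\coho[*,w]{\gr k[[\Pi]]}$.
\item[(F3)]
The cup product sends $F_v \times F_w$ into $F_{v+w}$. Every homomorphism
$\Pi \rightarrow k$ vanishes on~$I^2$, and so lies in $F_1 C^1(\Pi)$.
\item[(F4)]
If $\Gamma$ is a lift of~$P$, then inflation embeds $C^*(P)$ in $C^*(\Gamma)$,
and $F_w C^*(P) = C^*(P) \cap F_w C^*(\Gamma)$. For each power of the
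augmentation ideal of $k[[\Gamma]]$ maps onto the same power for~$kP$.
\end{description}

\begin{lemma}
\label{lemma:descent}
Suppose that $P$ is light and has a lift~$\Gamma$. Then
\begin{enumerate}
\item
$\HH^{d-1}(F_{W-1} C^*(P)) \rightarrow \coho[d-1]{\Gamma}$ is surjective;
\item
$\HH^d(F_W C^*(P)) \rightarrow \coho[d]{\Gamma}$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
By the long exact sequence in cohomology, it suffices to prove that
\begin{equation}
\label{eqn:quotient}
\HH^{d-1}\bigl(C^*(\Gamma)/F_w C^*(P)\bigr) = 0
\qquad \text{for $w = W-1$ and $w = W$.}
\end{equation}
This complex is an extension of $C^*(\Gamma)/F_w C^*(\Gamma)$ by
$Q_w = F_w C^*(\Gamma)/F_w C^*(P)$. We shall treat the two pieces separately.

The $(d-1)$st exterior power of~$\frakg$ has no weights greater than $W-1$. So
$\coho[d-1,v]{U} = 0$ for $v \geq W$. By (F1), (F2) and
Lemma~\ref{lemma:graded}, it follows that $C^*(\Gamma)/F_w C^*(\Gamma)$ has no
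cohomology in degree $d-1$.

By (F4) the complex $Q_{v-1}$ embeds in~$Q_v$. By (F2) and
Lemma~\ref{lemma:graded} there is an exact sequence
\[
\coho[d-1,v]{u} \rightarrow \coho[d-1,v]{U} \rightarrow
\HH^{d-1}(Q_v/Q_{v-1}) \rightarrow \coho[d,v]{u} \rightarrow \coho[d,v]{U} \, .
\]
For $v \leq W$ the middle term is zero, by
Lemma~\ref{lemma:graded comparison}. As $Q_{-1} = 0$, induction gives
$\HH^{d-1}(Q_w) = 0$ for all $w \leq W$. This proves
Eqn.~\eqref{eqn:quotient}.
\end{proof}

\begin{theorem}
\label{theorem:main}
Suppose that $P$ is light and has a lift~$\Gamma$. Let $G = \Gamma/N$, where
$N$ is an open normal subgroup contained in~$\Gamma^p$. Then there is a class
$\xi \in \coho[d]{G}$ such that
\begin{enumerate}
\item
the inflation of~$\xi$ to~$\Gamma$ is nonzero;
\item
$\xi \in b \cdot \coho[d-1]{G}$ for every nonzero $b \in \coho[1]{G}$.
\end{enumerate}
The class $\xi$ is essential, and $\coho{G}$ has depth~$z$.
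\end{theorem}

\begin{proof}
Inflation identifies $\coho[1]{P}$, $\coho[1]{G}$ and $\coho[1]{\Gamma}$, since
$\Gamma^p$ lies in the Frattini subgroup. Fix a generator~$\omega$ of
$\coho[d]{\Gamma}$.

Let $b \in \coho[1]{P}$ be nonzero. The pairing~\eqref{eqn:duality} is perfect,
and so $\omega = b\eta$ for some $\eta \in \coho[d-1]{\Gamma}$. By
Lemma~\ref{lemma:descent}(1) we may represent $\eta$ by a cocycle $\eta_b$ in
$F_{W-1} C^{d-1}(P)$. By (F3) the cocycle $b \cup \eta_b$ lies in $F_W C^d(P)$,
and it represents $\omega$ on~$\Gamma$. Lemma~\ref{lemma:descent}(2) now shows
that its class in $\HH^d(F_W C^*(P))$ does not depend on~$b$.

Let $\xi$ be the image of this class in $\coho[d]{G}$. It inflates to~$\omega$,
and it is divisible by every nonzero~$b$. Each maximal subgroup of~$G$ is the
kernel of some such~$b$, and so $\xi$ is essential. Finally, apply
Corollary~\ref{coroll:depth}.
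\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:introMain}]
Set $P = \Gamma/\Gamma^p$. Its class $c < p/2$ is at most $p-2$, and so
$\Gamma$ is a lift of~$P$. Moreover $P$ is light by Remark~\ref{remark:light}.
\end{proof}

\section{Groups of class two}
\label{section:classTwo}

\begin{theorem}
\label{theorem:classTwo}
Let $p \geq 5$, and let $G \neq 1$ be a $p$-group of class at most two.
\begin{enumerate}
\item
If $G' \cap G^p = (G')^p$, then $\coho{G}$ has a nonzero essential class and
has depth~$z$.
\item
If $G' \cap G^p = 1$, then moreover the associated primes of $\coho{G}$ are
exactly the $\frakp_E$ for which $E = \Omega_1 Z(C_G(E))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $g_1, \ldots, g_n$ and $h_1, \ldots, h_m$ be minimal generating sets
for $G$ and~$G'$ respectively. For $i < j$, choose integers $a_{ijl}$ with
$[g_i,g_j] = \prod_l h_l^{a_{ijl}}$. Let
$\beta \colon \Zp^n \times \Zp^n \rightarrow \Zp^m$ be the alternating bilinear
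map with these structure constants. Give $\Gamma = \Zp^n \times \Zp^m$ the
multiplication
\[
(x,y)(x',y') = \bigl(x + x',\, y + y' + \tfrac12 \beta(x,x')\bigr) \, .
\]
Then $\Gamma$ has dimension $n+m$ and class at most two. It is presented by its
standard generators, subject to the chosen commutator relations and the
centrality of the last $m$ generators. So there is a surjection
$\Gamma \rightarrow G$.

As $(x,y)^p = (px,py)$, the group $\Gamma/\Gamma^p$ has order $p^{n+m}$. On the
other hand,
\[
|G : G^p| = |G : G'G^p| \cdot |G' : G' \cap G^p| = p^n \, |G' : (G')^p|
= p^{n+m} \, .
\]
So $\Gamma/\Gamma^p \rightarrow G/G^p$ is an isomorphism, and the kernel of
$\Gamma \rightarrow G$ lies in~$\Gamma^p$. Theorem~\ref{theorem:introMain}
applies, since $2 < p/2$.

(2) Every subgroup $K$ of~$G$ satisfies $K' \cap K^p = 1 = (K')^p$. By~(1),
each $C_G(E)$ has a nonzero essential class. The result follows from (K2) and
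Proposition~\ref{prop:associated}.
\end{proof}

\section{Cohen--Macaulay cohomology rings}
\label{section:CM}
\noindent
We shall reduce Theorem~\ref{theorem:introCM} to the case $r = z+1$. Groups of
class three occur in this case. For $p = 5$ they are not covered by
Theorem~\ref{theorem:introMain}, and we need the full strength of
Theorem~\ref{theorem:main}.

\begin{proposition}
\label{prop:corankOne}
Let $p \geq 5$, and let $K$ be a $p$-group whose $p$-rank is one more than that
of its centre. If $K' \cap K^p = 1$, then $\coho{K}$ has a nonzero essential
class.
\end{proposition}

\begin{proof}
The subgroup $K'$ embeds in $P = K/K^p$, and so its exponent divides~$p$. Set
$C = \Omega_1 Z(K)$. If $K' \leq C$, then Theorem~\ref{theorem:classTwo}
applies.

Otherwise we may choose $e \in K' \setminus C$ which is central modulo~$C$.
Then $\langle e \rangle \times C$ is elementary abelian of maximal rank. The
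map $g \mapsto [g,e]$ is a homomorphism $K \rightarrow C$, and so $K'$
centralises~$e$. By maximality $K' \leq \langle e \rangle \times C$. Hence
\[
K' = \langle e \rangle \times Z \qquad \text{with $Z = K' \cap C$,}
\]
and $K$ has class three. We shall verify the hypotheses of
Theorem~\ref{theorem:main} in three steps.
\smallskip

\emph{$P$ has a lift.}
As $P$ has class three and $p \geq 5$, the Lazard correspondence
\cite[Chapter~10]{Khukhro} makes $P$ into a Lie algebra~$L$ over~$k$. We have
$[L,L] = ke \oplus Z$, with $Z$ central. Choose a complement $X$ to $[L,L]$.
For $x,y \in X$, write
\[
[x,y] = \alpha(x,y) e + \beta(x,y) \, , \qquad [x,e] = \delta(x) \, ,
\]
where $\beta$ and $\delta$ take values in~$Z$. The form $\alpha$ is nonzero,
since $e \in [L,L]$.

Let $m$ be the rank of~$\delta$, and choose a basis $y_1, \ldots, y_n$ of~$X$
such that $\ker \delta$ is spanned by the $y_l$ with $l > m$. The Jacobi
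identity says that $\alpha \wedge \delta = 0$, that is,
$\alpha \wedge y_l^* = 0$ for $1 \leq l \leq m$. So $\alpha$ is divisible by
$y_1^* \wedge \cdots \wedge y_m^*$. In other words, $m \leq 2$, and
\begin{equation}
\label{eqn:support}
\alpha(y_i,y_j) = 0 \quad \text{unless} \quad
\{1, \ldots, m\} \subseteq \{i,j\} \, .
\end{equation}

Adjoin $e$ and a basis of~$Z$ to the~$y_l$. Lift the structure constants of~$L$
to~$\Zp$, preserving antisymmetry and lifting zero to zero. For distinct
$i,j,l$ the lifted product $\alpha(y_i,y_j)\delta(y_l)$ vanishes, by
Eqn.~\eqref{eqn:support}. So the Jacobi identity holds for $y_i, y_j, y_l$, and
it is trivial for all other triples of basis elements. We obtain a Lie lattice
$\hat{L}$ of class three with $\hat{L}/p\hat{L} = L$. The
Baker--Campbell--Hausdorff formula makes $\hat{L}$ into a group~$\Gamma$ with
$\Gamma^p = p\hat{L}$, and this is a lift of~$P$.
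\smallskip

\emph{$K$ is a quotient of~$\Gamma$.}
By Nakayama's lemma, $[\hat{L},\hat{L}]$ is the span of the lifts of $e$ and of
the basis of~$Z$. So $\Gamma/\Gamma' \cong \Zp^n$, and therefore the map
$\Gamma \rightarrow P \rightarrow K/\Phi(K)$ lifts to $K/K'$. Since
$K' \cap K^p = 1$, the group $K$ is the fibre product of $P$ and $K/K'$ over
$K/\Phi(K)$. Hence $\Gamma \rightarrow P$ lifts to a homomorphism
$\Gamma \rightarrow K$. This is surjective because $K^p \leq \Phi(K)$, and its
kernel lies in~$\Gamma^p$.
\smallskip

\emph{$P$ is light.}
The Lie algebra $\frakg$ is generated by~$\frakg_1$, and
$\dim \frakg_3 = m \leq 2$. So $t_{2i} \leq 4i + 2$, which is less than $pi$
for $i \geq 3$.

Write $\frakg = \mathfrak{f}/\mathfrak{r}$ with $\mathfrak{f}$ free
on~$\frakg_1$. Then $\HH_2(\frakg) = \mathfrak{r}/[\mathfrak{f},\mathfrak{r}]$
by Hopf's formula. As $\mathfrak{r}$ contains everything of weight at
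least~$4$, the ideal $[\mathfrak{f},\mathfrak{r}]$ contains everything of
weight at least~$5$. So $t_2 \leq 4 < p$.

Finally, the $4$-chains have weight at most~$10$. Those of weight~$10$ are
spanned by the chains $[x,x'] \wedge y \wedge v \wedge v'$, where
$x,x' \in \frakg_1$, $y \in \frakg_2$, and $v,v'$ is a basis of~$\frakg_3$. Up
to sign, such a chain is the boundary of
$x \wedge x' \wedge y \wedge v \wedge v'$, since the other terms of this
boundary have three factors from~$\frakg_3$. So $t_4 \leq 9 < 2p$.
\end{proof}

\begin{theorem}
\label{theorem:CM}
Let $p \geq 5$, and let $G$ be a $p$-group such that $G' \cap G^p = 1$. Then
$\coho{G}$ is Cohen--Macaulay if and only if $r = z$.
\end{theorem}

\begin{proof}
If $r = z$, then $\coho{G}$ is Cohen--Macaulay by Duflot's theorem. Conversely,
suppose that it is Cohen--Macaulay. Then every associated prime has
dimension~$r$. In particular, every maximal elementary abelian subgroup has
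rank~$r$.

We claim that these subgroups are all conjugate. Suppose not. The even-degree
part of $\coho{G}$ is a direct summand, and so it is a commutative
Cohen--Macaulay ring with the same homogeneous primes. By Hartshorne's
theorem~\cite{Hartshorne}, the spectrum of a Cohen--Macaulay local ring is
connected in codimension one. So two of the irreducible components meet in
dimension $r-1$. By (K1) there are maximal elementary abelian subgroups $A$
and~$B$ such that $E = A \cap B$ has rank $r-1$.

Set $K = C_G(E)$. It contains both $A$ and~$B$. By their maximality
$\Omega_1 Z(K)$ lies in each of them, and so $\Omega_1 Z(K) = E$. Thus $K$
satisfies the hypotheses of Proposition~\ref{prop:corankOne}. By
Proposition~\ref{prop:associated}, the ideal $\frakp_E$ is an associated prime
of $\coho{G}$. As it has dimension $r-1$, we have a contradiction, and the
claim is proved.

Let $A$ be a maximal elementary abelian subgroup. By (K4) and the claim,
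restriction from $G$ to $C_G(A)$ is injective. But for every proper subgroup
of~$G$ there is a nonzero class in $\coho[1]{G}$ which vanishes on it. So $A$
is central, and $r = z$.
\end{proof}

\begin{remark}
The hypothesis $G' \cap G^p = 1$ is used only through
Proposition~\ref{prop:corankOne}. We do not know whether that proposition holds
without it. Our argument uses the hypothesis both to construct the lift and to
map it onto~$K$.
\end{remark}

\section{Examples}
\label{section:examples}

\subsection{Extraspecial groups}
Let $P = p^{1+2n}_+$ be extraspecial of exponent~$p$. The Heisenberg group of
dimension $2n+1$ over~$\Zp$ has class two, and so it is a lift of~$P$ even for
$p = 3$. As $\frakg_2$ is spanned by one element~$v$, we have
$t_{2i} \leq 2i+1$. This is less than $pi$ unless $p = 3$ and $i = 1$.

Suppose that $n \geq 2$. For each $y \in \frakg_1$ there are
$x,x' \in \frakg_1$ which commute with~$y$ and satisfy $[x,x'] = v$. Then
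$v \wedge y$ is a boundary, and so $t_2 = 2$. Therefore $P$ is light unless
$P = 3^{1+2}_+$. In all other cases Theorem~\ref{theorem:main} gives a nonzero
essential class in degree $2n+1$.

This is a new proof of Minh's theorem for exponent~$p$. It also gives the
direct proof, asked for at the end of~\cite{Green}, that the parameter
$\kappa_1$ considered there is a zero divisor. Indeed $\kappa_1$ restricts to
zero on the centre, and so by (K3) a power of it annihilates our class.

\subsection{Sylow subgroups of linear groups}
Let $q = p^f$, and let $\calO$ be the ring of Witt vectors of~$\F_q$. For
fixed~$p$, the ranks of the following groups tend to infinity with~$f$.

\begin{corollary}
The following groups have nonzero essential classes.
\begin{enumerate}
\item
The Sylow $p$-subgroup of a Chevalley group over~$\F_q$ whose root system is
irreducible with Coxeter number~$h$, provided that $p > 2(h-1)$. Here the depth
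is~$f$.
\item
The Sylow $p$-subgroup of $\GL_n(\calO/p^a)$ for $n \geq 2$ and $a \geq 2$,
provided that $p > 2n$. Here the depth is~$2f$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\mathbf{N}$ be the unipotent radical of a Borel subgroup
over~$\calO$, and set $\Gamma = \mathbf{N}(\calO)$. The Sylow subgroup
$P = \mathbf{N}(\F_q)$ has class $h-1 < p$ and is generated by elements of
order~$p$. So it has exponent~$p$. The kernel of $\Gamma \rightarrow P$ is
generated by the root elements $x_\alpha(pt) = x_\alpha(t)^p$, and hence it
equals~$\Gamma^p$. As $|P| = p^{\dim \Gamma}$, Theorem~\ref{theorem:introMain}
applies. For these primes the centre of~$P$ is the highest root subgroup, which
has rank~$f$.

(2) Let $J \subseteq M_n(\calO)$ consist of the matrices which are strictly
upper triangular modulo~$p$. Set $\Gamma_i = 1 + J^i$ and $\Gamma = \Gamma_1$.
Then $pJ^i = J^{i+n}$, $|\Gamma_i : \Gamma_{i+1}| = q^n$ and
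$[\Gamma_i,\Gamma_j] \leq \Gamma_{i+j}$. As $p - 1 > n$, we have
\[
(1+x)^p \equiv 1 + px \pmod{J^{i+n+1}} \qquad \text{for $x \in J^i$.}
\]
It follows that $\Gamma^p = \Gamma_{n+1}$. So $\Gamma/\Gamma^p$ has class at
most~$n$ and order $q^{n^2} = p^{\dim \Gamma}$. The Sylow subgroup is
$\Gamma/N$ with $N = 1 + p^a M_n(\calO)$, and $N \leq 1 + pJ = \Gamma^p$. Again
Theorem~\ref{theorem:introMain} applies.

A matrix which commutes with all upper unitriangular matrices has the form
$\lambda + \mu E_{1n}$. It commutes with $\operatorname{diag}(1+p,1,\ldots,1)$
only if $p\mu = 0$. So the central elements of order dividing~$p$ are the
$1 + p^{a-1}(\lambda + \mu E_{1n})$ with $\lambda, \mu \in \F_q$, and $z = 2f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
A.~Adem and D.~Karagueuzian.
\newblock Essential cohomology of finite groups.
\newblock {\em Comment. Math. Helv.}, 72:101--109, 1997.

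\bibitem{Benson:transfer}
D.~J. Benson.
\newblock The image of the transfer map.
\newblock {\em Arch. Math.}, 61:7--11, 1993.

\bibitem{Benson:survey}
D.~J. Benson.
\newblock Commutative algebra in the cohomology of groups.
\newblock In {\em Trends in commutative algebra}, MSRI Publications, vol.~51.
Cambridge University Press, 2004.

\bibitem{BH}
C.~Broto and H.-W. Henn.
\newblock Some remarks on central elementary abelian $p$-subgroups and
cohomology of classifying spaces.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 44:155--163, 1993.

\bibitem{Carlson}
J.~F. Carlson.
\newblock Depth and transfer maps in the cohomology of groups.
\newblock {\em Math. Z.}, 218:461--468, 1995.

\bibitem{DDSWY}
X.~Dai, W.~Deng, Y.~Shi, T.~Wu and Y.~Yang.
\newblock An exact counterexample to Carlson's associated-prime depth
conjecture from a group of order~128.
\newblock arXiv:2607.23732, 2026.

\bibitem{DDMS}
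J.~D. Dixon, M.~P.~F. du~Sautoy, A.~Mann and D.~Segal.
\newblock {\em Analytic pro-$p$ groups}.
\newblock Second edition. Cambridge University Press, 1999.

\bibitem{Duflot}
J.~Duflot.
\newblock Depth and equivariant cohomology.
\newblock {\em Comment. Math. Helv.}, 56:627--637, 1981.

\bibitem{FP}
E.~M. Friedlander and B.~J. Parshall.
\newblock Cohomology of infinitesimal and discrete groups.
\newblock {\em Math. Ann.}, 273:353--374, 1986.

\bibitem{GGG}
O.~Garaialde Oca\~na, J.~Gonz\'alez-S\'anchez and L.~Guerrero S\'anchez.
\newblock A family of finite $p$-groups satisfying Carlson's conjecture.
\newblock arXiv:2005.14452, 2020.

\bibitem{Green}
D.~J. Green.
\newblock On Carlson's depth conjecture in group cohomology.
\newblock {\em Math. Z.}, 244:711--723, 2003.

\bibitem{Hartshorne}
R.~Hartshorne.
\newblock Complete intersections and connectedness.
\newblock {\em Amer. J. Math.}, 84:497--508, 1962.

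\bibitem{Higman}
G.~Higman.
\newblock Enumerating $p$-groups.~I. Inequalities.
\newblock {\em Proc. London Math. Soc. (3)}, 10:24--30, 1960.

\bibitem{Khukhro}
E.~I. Khukhro.
\newblock {\em $p$-automorphisms of finite $p$-groups}.
\newblock London Math. Soc. Lecture Note Series, vol.~246. Cambridge University
Press, 1998.

\bibitem{Lazard}
M.~Lazard.
\newblock Groupes analytiques $p$-adiques.
\newblock {\em Publ. Math. Inst. Hautes \'Etudes Sci.}, 26, 1965.

\bibitem{May}
J.~P. May.
\newblock The cohomology of restricted Lie algebras and of Hopf algebras.
\newblock {\em J. Algebra}, 3:123--146, 1966.

\bibitem{MT}
R.~J. Milgram and M.~Tezuka.
\newblock The geometry and cohomology of $M_{12}$.~II.
\newblock {\em Bol. Soc. Mat. Mexicana (3)}, 1:91--108, 1995.

\bibitem{Minh}
P.~A. Minh.
\newblock Essential cohomology and extraspecial $p$-groups.
\newblock {\em Trans. Amer. Math. Soc.}, 353:1937--1957, 2000.

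\bibitem{Quillen:graded}
D.~Quillen.
\newblock On the associated graded ring of a group ring.
\newblock {\em J. Algebra}, 10:411--418, 1968.

\bibitem{Quillen:spectrum}
D.~Quillen.
\newblock The spectrum of an equivariant cohomology ring.~I,~II.
\newblock {\em Ann. of Math. (2)}, 94:549--602, 1971.

\bibitem{Schafer}
J.~A. Schafer.
\newblock Depth and associated primes in group cohomology.
\newblock arXiv:2509.06895, 2025.

\bibitem{Serre}
J.-P. Serre.
\newblock Sur la dimension cohomologique des groupes profinis.
\newblock {\em Topology}, 3:413--420, 1965.

\bibitem{Sims}
C.~C. Sims.
\newblock Enumerating $p$-groups.
\newblock {\em Proc. London Math. Soc. (3)}, 15:151--166, 1965.

\end{thebibliography}
\end{document}
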